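\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\tE{\widetilde{\mathbb{E}}}
\def\tP{\widetilde{\mathbb{P}}}
\def\X{\mathbf{X}}
\def\bc{\mathbf{c}}
\def\eps{\varepsilon}
\def\sL{\mathscr{L}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Permutations fixing sets of many prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

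\begin{abstract}
Write $i(n,K)$ for the proportion of permutations of $n$ points which have an invariant set of size $x$ for every $x\in K$. We prove that
\[ i(n,K)\asymp k^{-\delta}(1+\log k)^{-3/2}(1+\log |K|)^{-\alpha} \]
uniformly for $k\le n/2$ and non-empty $K\subset[k/2,k]$, where $\delta=1-\frac{1+\log\log2}{\log2}$ and $\alpha=-\frac{\log\log 2}{\log 2}$. The case $|K|=1$ is a theorem of Eberhard, Ford and Green. We also determine the order of $i(n,K)$ for every interval $K$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $K$ be a set of positive integers, and choose $\pi\in\cS_n$ uniformly at random. How likely is it that $\pi$ fixes a set of size $x$ for \emph{every} $x\in K$? We call this probability $i(n,K)$. Thus $i(n,K)=\P(K\subset\sL(\pi))$, where $\sL(\pi)$ is the set of subset sums of the cycle lengths of $\pi$.

Most earlier work concerns a single size. Sharpening a result of Pemantle, Peres and Rivin \cite{PPR} by the method of Ford \cite{For}, Eberhard, Ford and Green \cite{EFG} proved that
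\begin{equation}\label{efg}
i(n,\{k\})\asymp k^{-\delta}(1+\log k)^{-3/2},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}\approx0.08607,
\end{equation}
for $1\le k\le n/2$. Green and Sawhney \cite{GS} have since found an asymptotic formula for $\lim_{n\to\infty}i(n,\{k\})$. Burnette \cite{Bur} has extended \eqref{efg} to the Ewens measures, and a bounded number of \emph{disjoint} fixed sets is treated in \cite{EFK}. At the other extreme, Weingartner \cite[Theorem 4]{Wei} showed that $i(n,[1,n])\sim(1-e^{-\gamma})^{-1}n^{-1}$.

We extend \eqref{efg} from one size to an arbitrary set of sizes of the same magnitude, with no restriction on their number or their arithmetic structure. Put
\[ \Psi(k,h)=k^{-\delta}(1+\log k)^{-3/2}(1+\log h)^{-\alpha},\qquad \alpha=-\frac{\log\log2}{\log2}\approx0.52877. \]

\begin{theorem}\label{main}
$i(n,K)\asymp\Psi(k,|K|)$ uniformly for $1\le k\le n/2$ and all non-empty sets of integers $K\subset[k/2,k]$.
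\end{theorem}

In particular, the lower bound in \eqref{efg} holds for all the sizes in $[k/2,k]$ simultaneously at the cost of a factor $(1+\log k)^{-\alpha}$, and this cost is sharp. Our second theorem covers the whole range between \eqref{efg} and the order of magnitude in Weingartner's result.

\begin{theorem}\label{interval}
Uniformly for $1\le k\le l\le n/2$,
\[ i(n,[k,l])\asymp\frac kl\,\Psi\big(k,\min(k,l-k+1)\big). \]
\end{theorem}

As $\sL(\pi)$ is symmetric about $n/2$, this deals with every interval. We also obtain the distribution of the number of sizes that are missed.

\begin{corollary}\label{few}
Let $K$ be as in Theorem \ref{main}, and let $r$ be an integer with $0\le r<|K|/2$. Then $\P(|K\setminus\sL(\pi)|\le r)\asymp\Psi(k,|K|/(r+1))$.
\end{corollary}

As in \cite{EFG}, we work in the Poisson model. Let $X_1,X_2,\dots$ be independent Poisson variables with $\E X_i=1/i$, and think of $X_i$ as a number of cycles of length $i$. Write $\X_m=(X_1,\dots,X_m)$, let $\sL(\X_m)$ be the set of subset sums of these cycles, and put $\Sigma_m=\sum_{i\le m}iX_i$. In Section \ref{transfer} we deduce all three results from the following.

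\begin{proposition}\label{model}
There is a constant $\eps\in(0,\frac1{10})$ for which the following hold.

\textup{(a)} Let $k$ be large, $m=\lfloor\eps k/2\rfloor$, $K\subset[\eps k,k]$ and $0\le r<|K|$. Then
\[ \P\big(|K\setminus\sL(\X_m)|\le r,\ \Sigma_m\le 3k/2\big)\gg\Psi(k,|K|/(r+1)). \]

\textup{(b)} Let $1\le k\le n/2$ and $\emptyset\ne K\subset[k/2,k]$. Let $\mathcal C$ be the event that $\sL(\X_k)$ meets $\{x,n-x\}$ for every $x\in K$. Then $\E(1+\Sigma_k/k)^21_{\mathcal C}\ll\Psi(k,|K|)$.
\end{proposition}

Here is the reason for the exponent $\alpha$. The main contribution to \eqref{efg} comes from permutations with $\log_2k+O(1)$ cycles of length at most $k$. Each further cycle costs a factor $\log2=2^{-\alpha}$ in probability and doubles the number of subsets. By the Poisson heuristic of \cite[Section 2]{GS}, after $t$ further cycles a given size should be missed with probability about $\exp(-c2^t)$. To catch all of $K$ we therefore need $2^t\asymp\log|K|$, which costs $(\log|K|)^{-\alpha}$. The same constant $\alpha$ appears in \cite{GS} as the order of a moment.

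Part (a) is proved in Section \ref{lower}, using the squaring argument by which Erd\H os and R\'enyi \cite{ER} covered a finite abelian group with random subset sums. Part (b) occupies Sections \ref{missing} and \ref{upper}. There we must find a missing size even when each size is missed with probability as small as $|K|^{-c}$. Erd\H os and Hall \cite{EH} and Ma and Tang \cite{MT} used moments to find missing sums in groups. Our cycle lengths are spread over all scales, and we need moments of order as large as $\log|K|$. The main point of the proof is that moments of order $\sqrt{\log|K|}$ already force much larger families of subsets to be \emph{almost} linearly independent, and that a Fourier estimate makes this enough.

Our results give orders of magnitude only. We leave two questions open.

\begin{question}
Is there an asymptotic formula, like that of \cite{GS}, for $i(n,[k/2,k])$?
\end{question}

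\begin{question}
What is the order of $i(n,K)$ when $K$ is sparse and meets many dyadic ranges?
\end{question}

We write $\log_2$ for the logarithm to base $2$, $H_m=\sum_{i\le m}1/i$, $e(\theta)=e^{2\pi i\theta}$ and $\hat f(\theta)=\sum_tf(t)e(-\theta t)$. The distance from $\theta$ to the nearest integer is $\|\theta\|$. Intervals of sizes consist of integers. The letters $c,C$ denote positive constants which may change from line to line.

\section{From the Poisson model to permutations}\label{transfer}

Let $\bc_m(\pi)$ list the numbers of cycles of $\pi$ of lengths $1,\dots,m$. Since $m+1\le e^{H_m}\le em$, the permutation sieve \cite[Proposition 2.1]{EFG} gives
\begin{equation}\label{sieve}
\tfrac12\P(\X_m=\bc)\le\P(\bc_m(\pi)=\bc)\le e\,\P(\X_m=\bc)\qquad\text{if }\textstyle\sum_i ic_i\le n-m-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{few}]
For bounded $k$ the lower bounds hold because $\pi$ has at least $k$ fixed points with probability $\gg1$. For large $k$ they follow from \eqref{sieve} and Proposition \ref{model}(a).

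By \eqref{sieve}, the permutations with a cycle longer than $k$ contribute at most $e\P(\mathcal C)$ to $i(n,K)$. From any other permutation, delete the cycle containing the point $1$. What remains has a given type $\bc=(c_1,\dots,c_k)$ with probability at most $n^{-1}\prod_i(c_i!\,i^{c_i})^{-1}\le(ek/n)\P(\X_k=\bc)$. If $x\in\sL(\pi)$, then $x$ or $n-x$ is a subset sum of the remaining cycles. Hence
\begin{equation}\label{smooth}
\P(K\subset\sL(\pi),\ \pi\text{ has no cycle longer than }k)\le(ek/n)\P(\mathcal C).
\end{equation}
The upper bound in the theorem now follows from Proposition \ref{model}(b).

Finally, a random subset of $K$ of size $\lceil|K|/(4r+4)\rceil$ avoids any given $r$ elements with probability at least $1/4$. Averaging the theorem over these subsets gives the upper bound in the corollary.
\end{proof}

For long intervals we use the familiar criterion that a new cycle creates no gap if it is not too long compared with the sum of the earlier ones (see \cite{Wei}). A martingale estimates the probability that this continues to hold.

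\begin{lemma}\label{mart}
Let $y_0\ge t_0\ge1$ be integers. For $t\ge t_0$ let $Y_t=y_0+\sum_{t_0<i\le t}(iX_i-1)$, stopped on reaching $0$. Then $\P(Y_t>0)\ll y_0/t$ and $\E Y_t^2\ll y_0(y_0+t)$. Moreover there is a constant $c_1\in(0,\frac1{10})$ such that $\P(c_1t\le Y_t\le t/c_1)\gg y_0/t$ for $t\ge y_0$.
\end{lemma}

\begin{proof}
The process is a non-negative martingale with mean $y_0$. The first bound is trivial if $t\le2t_0$. Otherwise put $u=\lfloor t/2\rfloor$. If $Y_t>0$, then either $Y_u>u$ or there is a cycle with length in $(u,u+Y_u]$. So $\P(Y_t>0\mid Y_u)\le Y_u/u$, which proves the first bound. The second follows from $\E Y_t^2=y_0^2+\sum_{t_0<i\le t}i\,\P(Y_{i-1}>0)$. For $t\ge y_0$, these bounds show that values outside $[c_1t,t/c_1]$ contribute $O(c_1y_0)$ to $\E Y_t$. This gives the last assertion.
\end{proof}

If $l<2k$ then Theorem \ref{interval} is a case of Theorem \ref{main}, so assume that $l\ge2k$.

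\begin{proof}[Proof of Theorem \ref{interval} (Lower bound)]
Bounded $l$ is dealt with by fixed points. Otherwise, decreasing $k$ by a bounded factor if necessary, we may assume that $l/k$ is large. If $k$ is large, apply Proposition \ref{model}(a) with $k'=\lfloor k/\eps\rfloor$ in place of $k$, $K=[k,k']$ and $r=0$. As $\sL(\X_m)$ is symmetric about $\Sigma_m/2$, with probability $\gg\Psi(k,k)$ we have
\begin{equation}\label{solid}
\sL(\X_m)\supset[k,\Sigma_m-k],
\end{equation}
and $y_0=\Sigma_m-m-2k$ satisfies $y_0\ge m$ and $y_0\asymp k$. For bounded $k$ the same is achieved with $m=1$ and $X_1=4k$.

Property \eqref{solid} survives the addition of a cycle whose length is at most the current total minus $2k$. So it holds for $\X_t$ as long as $Y_t=\Sigma_t-t-2k$ has stayed positive. Take $t=\lfloor cl\rfloor$ with $c$ small. By Lemma \ref{mart}, with conditional probability $\gg k/l$ the process survives and $c_1t\le Y_t\le t/c_1$. Let $m'=\lfloor(1+c_1)t\rfloor$. With probability $\gg1$ there are exactly $\lceil l/t\rceil$ cycles with length in $(t,m']$. Then \eqref{solid} holds for $\X_{m'}$, and $l+2k\le\Sigma_{m'}\le3l/2$. Now apply \eqref{sieve}.
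\end{proof}

\begin{proof}[Proof of Theorem \ref{interval} (Upper bound)]
By \eqref{smooth} for the set $[k,2k]$, permutations with no cycle longer than $2k$ contribute $O(\Psi(k,k)k/n)$. Suppose that $[k,l]\subset\sL(\pi)$ and that the longest cycle has length in $(t,2t]$, where $t\in\{2k,4k,8k,\dots\}$ and $t<n$. Delete one such cycle. The remaining type $\bc$ determines the type of $\pi$, which by Cauchy's formula has probability at most $2e\P(\X_{2t}=\bc)$. With $u=\min(t,l)$, the type $\bc$ satisfies
\[ [k,2k]\subset\sL(\X_{2k}),\qquad \Sigma_i\ge i\quad(2k\le i\le u),\qquad\Sigma_{2t}+2t\ge n. \]
Condition on $\X_{2k}$, and use Lemma \ref{mart} with $t_0=2k$ and $y_0=\Sigma_{2k}$. The last two conditions imply that $Y_u>0$ and $Y_u+(\Sigma_{2t}-\Sigma_u)+3t\ge n$. Here $\Sigma_{2t}-\Sigma_u$ is independent of $Y_u$ and has second moment $O(t^2)$. So their conditional probability is
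\[ \ll n^{-2}\big(\E Y_u^2+t^2\P(Y_u>0)\big)\ll\frac{\Sigma_{2k}^2\,t^2}{k\,u\,n^2}. \]
The sum over $t$ is $O(\Sigma_{2k}^2/(kl))$, and Proposition \ref{model}(b) completes the proof.
\end{proof}

\section{A random walk}\label{walk}

The change of measure in this section, and the role of the walk, come from \cite{For,EFG,GS}. Take a Poisson process of rate $1$ on $[0,\infty)$, and regard a point of $[H_{a-1},H_a)$ as a cycle of length $a$. This realises the variables $X_a$. \emph{Block $j$} is the interval $[(j-1)\log2,j\log2)$, and $N_j$ is the number of cycles in it. Given the $N_j$, the cycle lengths are independent. A length $a$ in block $j$ satisfies
\begin{equation}\label{cycle}
2^{j-3}<a\le2^j,\qquad\P(a=x)\le8\cdot2^{-j},\qquad\E e(\theta a)\ll(2^j\|\theta\|)^{-1}.
\end{equation}
Indeed its law is unimodal and supported on an interval, with mass $1/(x\log2)$ at each interior point $x$. Write $a(I)$ for the total length of a set $I$ of cycles, and put
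\begin{gather*}
N(i,j]=N_{i+1}+\dots+N_j,\qquad S_j=N(0,j]-j,\\
\sigma_j=1+\sum_{1\le i\le j}2^{i-j}N_i,\qquad Z_j=\min_{0\le i\le j}\sigma_i2^{-S_i}\le1.
\end{gather*}
Let $L_j$ be the set of subset sums of the cycles in the first $j$ blocks. Since a new cycle at most doubles the number of sums,
\begin{equation}\label{size}
L_j\subset[0,\sigma_j2^j),\qquad|L_j|\le Z_j2^{N(0,j]}.
\end{equation}

Let $\tP$ be the law under which the $N_j$ are independent Poisson variables of mean $1$ instead of $\log2$. For any $F\ge0$ depending on the first $J$ blocks,
\begin{equation}\label{tilt}
\E F=2^{-\delta J}\,\tE\,2^{-\alpha S_J}F.
\end{equation}
Under $\tP$, $S_j$ is a centred random walk. For integers $a,b\ge0$ and $m\ge1$, and either choice of sign, we have the standard estimates
\begin{gather}
\tP\big(\max_{j\le m}\pm S_j\le a\big)\ll(a+1)m^{-1/2},\qquad\max_x\tP(S_m=x)\ll m^{-1/2},\label{ballot}\\
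\tP\big(\max_{j\le m}S_j\le a,\ S_m=a-b\big)\ll(a+1)(b+1)m^{-3/2}.\label{bridge}
\end{gather}
The first is in \cite{Koz}, and the second follows from Stirling's formula. For \eqref{bridge}, cut the walk into thirds, reverse the last, and apply \eqref{ballot}.

\begin{lemma}\label{Zlem}
For $t>0$ and $m\ge1$ we have $\tE\min(Z_m,t)^\alpha\ll t^\alpha\log(2+1/t)\,m^{-1/2}$.
\end{lemma}

\begin{proof}
By dyadic decomposition it suffices to show that $\tP(Z_m\ge2^{-a})\ll(a+1)m^{-1/2}$ for $a\ge0$. Let $0=\tau_0<\tau_1<\cdots$ be the times at which the walk reaches a new strict maximum. Let $\xi_i$ be the largest $N_j$ with $\tau_{i-1}<j\le\tau_i$. The pairs $(\tau_i-\tau_{i-1},\xi_i)$ are independent and identically distributed. We have $\tP(\tau_1>m)\ll m^{-1/2}$ and $\tP(\xi_1\ge x)\le\tP(\tau_1>2^x)+2^x/x!$, so $\tE\xi_1<\infty$. Also
\[ Z_{\tau_i}\le2^{-i}(1+2\xi_1+\dots+2\xi_i). \]
Let $\nu$ be the first $i$ for which the right side is less than $2^{-a}$. Markov's inequality gives $\tP(\nu>i)\ll(i+1)2^{a-i}$, so $\tE\nu\ll a+1$. By Wald's identity,
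\[ \tP(Z_m\ge2^{-a})\le\tP(\tau_\nu>m)\le\frac1m\,\tE\sum_{i\le\nu}\min(\tau_i-\tau_{i-1},m)\ll\frac{a+1}{\sqrt m}.\qedhere \]
\end{proof}

\section{The lower bound in Proposition \ref{model}}\label{lower}

For large $J$ put $V=\sum_{j=1}^J2^{S_j}$, $u_i=(i+1)^5-i^5$ and $M_i=N(J-(i+1)^5,J-i^5]$.

\begin{lemma}\label{base}
There are constants $C_1,C_2\ge1$ such that $\cE=\{S_J=0,\ V\le C_1,\ \sigma_J\le C_2\}$ has probability $\gg2^{-\delta J}J^{-3/2}$. Moreover $\E(M_i\mid\cE)\le u_i+O(u_i^{2/3})$ whenever $(i+1)^5\le J/2$.
\end{lemma}

\begin{proof}
On $\{S_J=0\}$ we have $\P=2^{-\delta J}\tP$. By the cycle lemma \cite[Lemma 4.2]{EFG}, on this event the average of $1/V$ over the cyclic shifts of $N_1,\dots,N_J$ is $1/J$. Hence $\tE(V^{-1};S_J=0)\gg J^{-3/2}$. On the other hand $\tE(V^{-1/2};S_J=0)\ll J^{-3/2}$ by \eqref{bridge}, since $V\ge2^{\max S_j}\ge1$ there. So if $C_1$ is large, $\cE_0=\{S_J=0,\ V\le C_1\}$ has $\tP(\cE_0)\gg J^{-3/2}$.

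Let $u\le J/2$. By \eqref{bridge}, the $\tP$-probability of $\cE_0$ given the last $u$ counts $N_j$ is $\ll(1+N(J-u,J])J^{-3/2}$. Thus, given $\cE_0$, these counts have density $O(1+N(J-u,J])$ with respect to $\tP$. It follows that $\E(N_{J+1-u}\mid\cE_0)\ll u$, a bound which is trivial for $u>J/2$. Therefore $\E(\sigma_J\mid\cE_0)\ll1$, and $\P(\cE\mid\cE_0)\ge1/2$ if $C_2$ is large. The same density bound, with Chernoff's inequality, shows that values $M_i>u_i+u_i^{2/3}$ contribute $O(1)$ to $\E(M_i\mid\cE)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}(a)]
Choose $J$ maximal with $C_22^J\le m/16$, and condition on counts $N_1,\dots,N_J$ satisfying $\cE$. We shall choose a large constant $q_1$, then $\eps$, then a large constant $C_3$. Let $q_2=\lceil3k/m\rceil$, and let $t\ge1$ be minimal with $2^{2^t}\ge C_3|K|/(r+1)$. The interval $[J\log2,H_m)$ has length $\asymp1$, so with probability $\gg1$ it contains exactly $q_1+q_2$ cycles. Condition on this too. Their lengths are independent, with point masses $\asymp1/m$ on $[m/8,m]$.

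Two subsets which last differ in block $j$ have the same sum with probability at most $8\cdot2^{-j}$. So the expected number of pairs of subsets of the first $J$ blocks with equal sums is at most $2^J(1+8V)$. By Markov's inequality and Cauchy--Schwarz, $|L_J|\gg m$ with probability at least $1/2$. Suppose this happens. Add the first $q_1$ of the large cycles, and let $E_0$ be the set of $x\in[m/4,m]$ which are not yet subset sums. Since $x-L_J\subset[m/8,m]$, we have $\E|E_0|\le(1-c)^{q_1}m$. So $|E_0|\le2(1-c)^{q_1}m$ with probability at least $1/2$.

Next insert $t$ \emph{extra} independent cycles $b_1,\dots,b_t$, where $b_i$ is a uniform point of the union of the blocks $j\in(J-(i+1)^5,J-i^5]$. Note that $(t+1)^5\le J/2$, and that the total length of these cycles is at most $2^J$. Put $E_i=E_{i-1}\cap(E_{i-1}+b_i)$ and $d_i=|E_i|/m$. Every element of $[m/2,m]\setminus E_t$ is now a subset sum. By \eqref{cycle}, $\E(d_i\mid E_{i-1})\ll2^{(i+1)^5}d_{i-1}^2$. So with probability at least $1-\sum_i4^{-i}\ge1/2$ we have $d_i\le C2^{(i+1)^5+2i}d_{i-1}^2$ for all $i$. If $q_1$ is large, this gives
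\[ 2^{-t}\log_2d_t\le\log_2d_0+\sum_{i\ge1}2^{-i}\big((i+1)^5+2i+\log_2C\big)\le-1. \]

With probability $\gg1$ the remaining $q_2$ cycles have lengths in $[m/3,2m/5]$. Condition on this, and let $P_1,\dots,P_{q_2}$ be their partial sums. For each $x\in K$, some $x-P_j$ lies in $[m/2,m]$. Each $P_j$ is independent of $E_t$ and has point masses $O(1/m)$. So the expected number of $x\in K$ which are not subset sums is $O(q_2|K|2^{-2^t})$, which is at most $(r+1)/2$ if $C_3$ is large. With probability at least $1/2$, then, at most $r$ elements of $K$ are missed. The total length of all the cycles is at most $6k/5+(q_1+1)m$, which is at most $3k/2$ if $\eps$ is small.

We have shown that, given any counts in $\cE$, the process with the $b_i$ inserted satisfies the event $\mathcal G$ of part (a) with probability $\gg1$. By Mecke's formula, the law of this enlarged process has density $\prod_{i\le t}M_i/(u_i\log2)$ with respect to $\P$. Since the insertion increases each $M_i$ by $1$,
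\[ \P(\mathcal G)\gg\E\Big(1_{\cE}\prod_{i\le t}\frac{u_i\log2}{M_i+1}\Big)\ge2^{-\alpha t}\,\P(\cE)\prod_{i\le t}\frac{u_i}{\E(M_i\mid\cE)+1}, \]
where the second step is Jensen's inequality. The product is $\gg1$ by Lemma \ref{base}, because $\sum u_i^{-1/3}<\infty$. As $2^t\asymp1+\log(|K|/(r+1))$, the result follows.
\end{proof}

\section{Missing sizes}\label{missing}

From now on $K$ and $n$ are as in Proposition \ref{model}(b), and we may assume that $k$ is large. Put
\[ J=\lceil H_k/\log2\rceil,\qquad s=\max\big(1,\lfloor\tfrac1{10}\log_2|K|\rfloor\big),\qquad\Theta=\sum_{j=1}^J\sigma_j^22^{j-J}. \]
Then $2^J\asymp k$ and $\sL(\X_k)\subset L_J$. Throughout this section we condition on $N_1,\dots,N_J$. Let $F$ be the conditional probability that $L_J$ meets $\{x,n-x\}$ for every $x\in K$.

If a set of cycles has sum $x\ge k/4$ and its last block is $j$, then $\sigma_j2^j\ge k/4$. Hence the expected number of subsets of the blocks $(i,J]$ with sum $x$ is at most
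\begin{equation}\label{first}
\sum_{i<j\le J}8\cdot2^{N(i,j]-j}(4\sigma_j2^j/k)^2\ll\Theta\,2^{N(i,J]-J}.
\end{equation}
It follows that
\begin{equation}\label{crude}
F\ll\Theta\,\sigma_i2^{S_J-S_i}\qquad(0\le i\le J).
\end{equation}
Indeed, if $\sigma_i2^i\le k/4$, fix $x\in K$ and apply \eqref{first} to the elements of $\{x,n-x\}-L_i$. Otherwise the right side is $\gg1$.

We shall improve on this when the walk contains a certain pattern. Let $w$ be a positive integer, $D=\sqrt w$ and $j_i=j_0+iw$. We say that the walk has a \emph{zigzag} of width $w$ on $[j_0,j_5]$ if
\begin{itemize}
\item[(Z1)] on $[j_0,j_5]$, $S_j-S_{j_0}$ is within $D$ of the piecewise linear function taking the values $0,-6D,-6D,-3D,-6D,-6D$ at $j_0,\dots,j_5$;
\item[(Z2)] any $i\ge w^{1/4}$ consecutive blocks in $(j_0,j_5]$ contain at least $i/2$ cycles.
\end{itemize}

\begin{proposition}\label{holes}
Fix $\lambda\ge5$. Suppose that there is a zigzag with $j_5\le\min(s,\lambda w)$, and that $|S_j|\le\omega D$ for all $j\le j_5$, where $\omega\ge1$. Put $y=\max(1,w/\omega^3)$ and $\rho=\Theta Z_{j_0}2^{S_J}$. Then $F\ll_\lambda\rho/y+y^{-10}$.
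\end{proposition}

The proof takes up the rest of the section, where constants may depend on $\lambda$. We may assume that $y$ is large and that $\rho\le y$. Then $w$ is large, $\omega\le w^{1/3}$, $\rho\le w$, and $\sigma_j\le w$ for $j\le j_5$. Let $Q_i$ be the set of cycles in the blocks $(j_{i-1},j_i]$, so that $|Q_i|\le2w$. Put
\[ \ell=2^{j_2},\qquad R_i=w^22^{j_i},\qquad R=R_2,\qquad A=L_{j_4},\qquad\Lambda=Z_{j_0}2^{N(0,j_4]}. \]
For an integer $v$ define
\[ \beta(v)=\frac{|A\cap[v-R,v+R]|}{2R+1},\qquad f_v(t)=\big(1_A(v-t)-\beta(v)\big)1_{|t|\le R}. \]
By \eqref{size}, $\sum_v\beta(v)=|A|\le\Lambda$. We first show that $A$ is sparse and locally Fourier uniform.

\begin{lemma}\label{uniform}
$\E\sum_v\big(\beta(v)^2+\ell^{-1}\|\hat f_v\|_\infty\big)\le2^{-cD}\Lambda$.
\end{lemma}

\begin{proof}
Condition on $L_{j_1}$. Let $G(x)$ count the representations $x=p+a(I)$ with $p\in L_{j_1}$ and $I\subset Q_2\cup Q_3\cup Q_4$, so that $\|G\|_1\le\Lambda$. For any $t$, the expected number of pairs of representations with different sets $I$, and with values differing by $t$, is at most
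\[ \Lambda\sum_{j_1<j\le j_4}8|L_{j_1}|2^{N(j_1,j]-j}\le8w\Lambda\sum_{j_1<j\le j_4}2^{S_j-S_{j_0}}\le2^{-D}\Lambda, \]
by \eqref{size} and (Z1). There are at most $\Lambda|L_{j_1}|$ pairs with the same $I$. Also $(2R+1)\sum_v\beta(v)^2$ is at most the number of pairs of elements of $A$ at distance at most $2R$. Hence
\begin{equation}\label{overlap}
\E\|G-1_A\|_1\le2^{-D}\Lambda,\qquad\E\sum_v\beta(v)^2\ll2^{-D}\Lambda.
\end{equation}

Let $\mu_i$ be the law of $a(I)$ for a uniform subset $I\subset Q_i$. Let $\phi$ be the uniform distribution on $[1,\ell']$, where $\ell'=\lceil2^{-D/5}\ell\rceil$, and put $\psi=\mu_2-\mu_2*\phi$. We claim that
\begin{equation}\label{two}
\E\|\mu_3*\phi-\mu_3*\phi(\cdot-t)\|_1\le2^{-cD}\quad(|t|\le R),\qquad\E\|\hat\psi\|_\infty\le2^{-cD}.
\end{equation}

For the first claim, note that $\E|\hat\mu_3(\theta)|^2=\prod_{a\in Q_3}\frac12(1+\E\cos2\pi\theta a)$. For $\|\theta\|>0$, let $i\ge0$ be minimal with $2^i\ell\|\theta\|\ge w$. By \eqref{cycle}, each cycle of $Q_3$ beyond block $j_2+i$ contributes a factor $\frac12(1+O(1/w))$. By (Z1) there are at least $w+D-2i$ such cycles. Thus $\E|\hat\mu_3(\theta)|^2\ll2^{2i-w-D}$, and
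\[ |1-e(t\theta)|^2\,\E|\hat\mu_3(\theta)|^2\ll w^62^{-w-D} \]
uniformly in $\theta$. We have $\int_0^1|\hat\phi|^2=1/\ell'$, and the function in question is supported on $O(w^22^w\ell)$ points. By Cauchy--Schwarz and Parseval, its expected $\ell^1$ norm is $O(w^42^{-2D/5})$.

For the second claim, let $U=\{\theta:\|\theta\|\ge2^{D/10}/\ell\}$. Outside $U$ we have $|\hat\psi|\le|1-\hat\phi|\ll2^{-D/10}$, so it suffices to bound $\sup_U|\hat\mu_2|$, where $|\hat\mu_2(\theta)|=\prod_{a\in Q_2}|\cos\pi\theta a|$. Fix an integer $p$ with $2p^{-1/2}\le2^{-10\lambda}$, and let $d(\theta)=\min_{1\le h\le p}\|h\theta\|$. For $a$ in block $j$, the binomial theorem and \eqref{cycle} give
\[ \E\cos^{2p}\pi\theta a\le\min\Big(\frac12+\frac C{2^j\|\theta\|},\ \frac1{\sqrt p}+\frac C{2^jd(\theta)}\Big). \]
Apply the first bound to the last $\lfloor D/20\rfloor$ blocks of $Q_2$, which by (Z2) contain at least $D/50$ cycles. This gives $\E|\hat\mu_2|^{2p}\le(3/4)^{D/50}\le2^{-D/200}$ on $U$. If $d(\theta)>2^i/\ell$ with $i\ge D/400$, then $i<j_2\le\lambda w$. The second bound, applied to the last $\lfloor i/2\lambda\rfloor$ blocks of $Q_2$, then gives $\E|\hat\mu_2(\theta)|^{2p}\le2^{-2i}$. The set on which $d(\theta)\le2^i/\ell$ has measure $O(2^i/\ell)$. Summing over dyadic ranges of $d(\theta)$, we obtain
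\[ \E\int_U|\hat\mu_2|^{2p}\ll2^{-D/400}/\ell. \]
As $|\hat\mu_2|$ has Lipschitz constant at most $w^2\ell$, we have $\sup_U|\hat\mu_2|^{2p+1}\ll w^2\ell\int_U|\hat\mu_2|^{2p}$. This proves \eqref{two}.

On $[v-R,v+R]$ write
\[ 1_A-G*\phi(v)=(1_A-G)+\big(G*\phi-G*\phi(v)\big)+(G-G*\phi). \]
Consider the supremum of the Fourier transform of each term, restricted to this interval, and sum over $v$. By \eqref{overlap} and \eqref{two}, the first two terms contribute $O(2^{-cD}R\Lambda)$ on average. The third term is a non-negative combination of translates of $\psi$, of total weight at most $\Lambda$. Now $\psi$ is supported in $[0,R]$, so each translate affects $O(R)$ values of $v$. Restricting $\psi$ to an interval multiplies $\|\hat\psi\|_\infty$ by $O(\log R)=O(w)$. So the third term contributes $O(w2^{-cD}R\Lambda)$ on average. Finally, replacing the constant $G*\phi(v)$ by the mean $\beta(v)$ at most doubles the supremum. Since $R=w^2\ell$, the lemma follows.
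\end{proof}

List $K$ in increasing order, keep every $2^{j_5}$th element, and discard the largest of those kept. The resulting set $K'$ has $|K'|\ge2^w$, and the numbers $x,n-x$ with $x\in K'$ are all at least $2^{j_5}$ apart.

A \emph{stem} of $x\in K'$ is a pair $(x^*,I^+)$, where $x^*\in\{x,n-x\}$ and $I^+$ is a set of cycles from the blocks $(j_5,J]$. Its \emph{position} is $q=x^*-a(I^+)$. A \emph{candidate} $\gamma$ of $x$ is a stem together with a set $I_\gamma\subset Q_5$ such that $v=q-a(I_\gamma)$ lies in $B=A+[-R,R]$. This forces $|v|\le R_4$ and $|q|\le R_5$. We write $\beta_\gamma=\beta(v)$ and $f_\gamma=f_v$. The candidate is \emph{regular} if $\beta_\gamma\le1/2$ and no other candidate has the same stem.

Small constants $c_2,c_3,c_4,\kappa$ will be chosen in this order. Put $M=2^{3\omega D}$, and call $x$ \emph{good} if, with sums over the candidates of $x$,
\begin{itemize}
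\item[(i)] $\sum\beta_\gamma\le\kappa y$;
\item[(ii)] $\sum_{\gamma\text{ irregular}}\beta_\gamma+\ell^{-1}\sum\|\hat f_\gamma\|_\infty\le2^{-c_2D}$;
\item[(iii)] $x$ has at most $M$ candidates, and at most $M$ stems with $|q|\le3R_5$.
\end{itemize}

\begin{lemma}\label{good}
Each $x\in K'$ fails to be good with probability $O(\rho/(\kappa y)+2^{-cD})$.
\end{lemma}

\begin{proof}
We have $3R_5\le k/4$ and $Z_{j_0}\ge2^{-\omega D}$. By \eqref{first}, the expected number of stems of $x$ at any position $|q|\le3R_5$ is
\begin{equation}\label{stems}
\ll\Theta2^{N(j_5,J]-J}=\rho\Lambda^{-1}2^{-|Q_5|}\le w2^{2\omega D-j_5}.
\end{equation}
So, given $A$, the expected number of candidates at each $v\in B$ is $O(\rho/\Lambda)$. Hence the sum in (i) has mean $O(\rho)$, and the two counts in (iii) have mean $O(w^32^{2\omega D})$. By Lemma \ref{uniform}, the Fourier terms and the candidates with $\beta_\gamma>1/2$ contribute $O(w2^{-cD})$ to the mean of (ii).

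It remains to consider candidates that share a stem. Since $L_{j_3}+[-R,R]\subset[-R_3,R_3]$, we have $|B|\le3R_32^{|Q_4|}$. Given $A$, $v$ and $I\subset Q_5$, the expected number of $I'\ne I$ with $v+a(I)-a(I')\in B$ is therefore at most
\[ \sum_{j_4<j\le j_5}8|B|2^{N(j_4,j]-j}\le24w^2\sum_{j_4<j\le j_5}2^{S_j-S_{j_3}}\le24w^32^{-D}, \]
by (Z1). Multiplying by $\beta(v)$ and by \eqref{stems}, and summing over $v$ and $I$, we see that these candidates contribute $O(w^42^{-D})$. Now apply Markov's inequality.
\end{proof}

Call a set $T$ of candidates \emph{separated} if its members have distinct stems. Let $\nul T$ be $|T|$ minus the rank of the vectors $1_{I_\gamma}\in\mathbb R^{Q_5}$, $\gamma\in T$. Put $g=\lfloor c_3D/\omega\rfloor$, which is large. Call a pair of distinct $x,x'\in K'$ \emph{generic} if $\nul T\le|T|^2/g^2$ for every separated set $T$ of their candidates.

In the next proof, the enumeration by pivots resembles the use of flags in \cite{FGK}. The count of $0$--$1$ vectors in a subspace goes back to Odlyzko \cite{Odl}, and the bound for the rank of a perturbed identity matrix is standard (see \cite{Alo}).

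\begin{lemma}\label{rank}
For distinct $x,x'\in K'$, the probability that both satisfy \textup{(iii)} but the pair is not generic is at most $2^{-cw}$.
\end{lemma}

\begin{proof}
We first show that we may assume that the stems of $x$ and $x'$ with $|q|\le R_5$ are at distance more than $2^{j_5-w/4}$ from $0$ and from each other. By \eqref{stems}, some stem is this close to $0$ with probability $O(M2^{-w/4})$. Two stems with the same $I^+$ are far apart, by the choice of $K'$. For any other two stems, choose a cycle $b$, in block $j$ say, which belongs to exactly one of them, and condition on all other cycles. The stems are close with probability $O(2^{j_5-w/4-j})$. Suppose that for some value of $b$ they are close, both have $|q|\le R_5$, and (iii) holds. Then for all values of $b$ within $2^{j_5}$ of this one, both stems have $|q|\le2R_5$, and there are at most $2M$ stems with $|q|\le2R_5$. These values have probability $\gg2^{j_5-j}$. So the first event has probability $O(2^{-w/4})$ times that of the second. Summing over pairs of stems gives $O(M^22^{-w/4})$. This is acceptable, as $\omega D\le w^{5/6}$.

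Fix the cycles beyond block $j_5$ accordingly, and choose $r\le g$ of these at most $2M$ stems, with positions $q_1,\dots,q_r$. List $Q_5$ in decreasing order of block. A choice of $I_1,\dots,I_r\subset Q_5$ is an $r\times|Q_5|$ matrix of zeros and ones, and it can give candidates only if
\begin{equation}\label{land}
|q_i-a(I_i)|\le R_4\qquad(1\le i\le r).
\end{equation}
Split the blocks of $Q_5$ into three nearly equal runs. By (Z2) each contains at least $w/8$ cycles. The second and third runs have total length $O(w2^{j_5-w/3})$. So \eqref{land} forces the rows to be distinct and non-zero already on the first run, and we consider only such matrices.

Form $u\ge w/20$ disjoint pairs of columns in the third run. Let $\xi_i\in\{0,\pm1\}^u$ list the differences of the paired entries in row $i$, and put $\Gamma=(\frac2u\langle\xi_i,\xi_{i'}\rangle)_{i,i'}$. Call the matrix \emph{bad} if $\|\Gamma-\Id\|_F>1/2$, where $\|\cdot\|_F$ is the Frobenius norm. We bound the expected number of bad matrices satisfying \eqref{land}.

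A \emph{pivot} is a column outside the span of the earlier columns. The places and values of the pivots can be chosen in at most $(1+w2^{r+1})^r$ ways; fix them. Any other column, if it follows $d$ pivots, lies in a known $d$-dimensional space and has at most $2^d$ possible values. So the number of matrices is at most $\prod2^{N(j_4,j]}$, the product being over the pivots, with $j$ the block of the pivot. Given the other cycles, \eqref{land} allows at most $(2R_4+1)^{d'}$ values for the lengths of the $d'$ pivot cycles. The expected number of matrices satisfying \eqref{land} is therefore at most
\begin{equation}\label{pivots}
\prod8(2R_4+1)2^{N(j_4,j]-j}\le\prod24w^22^{S_j-S_{j_4}}\le2^{3Dr}.
\end{equation}
For bad matrices we gain a further factor in each of two cases.

Suppose that fewer than $r$ pivots lie in the first two runs. Then each non-pivot column of the second run lies in a space of dimension $d<r$ on which the coordinates are distinct non-zero linear forms. Choose $d$ coordinates as a basis. Another coordinate is a form $h=\sum h_it_i$ which is neither $0$ nor a single $t_i$. Evaluating at vectors with one or two non-zero entries shows that $h(h-1)$ does not vanish identically on $\{0,1\}^d$. Being quadratic, it is non-zero on at least a quarter of this cube. So the column has at most $\frac342^d$ values, and \eqref{pivots} improves by a factor $(3/4)^{w/8-r}$.

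Otherwise the columns of the third run range freely over $\{0,1\}^r$, and \eqref{pivots} improves by the probability that uniformly random columns are bad. The entries of the $\xi_i$ are then independent and centred, with variance $1/2$. For a vector $\xi$ of such entries, the Hanson--Wright inequality \cite[Theorem 1.1]{RV} states that
\[ \P\big(|\xi^TP\xi-\E\xi^TP\xi|>t\big)\le2\exp\big(-c\min(t^2/\|P\|_F^2,\ t/\|P\|)\big). \]
Taking $P=P_0\otimes\Id_u$ gives $\P(\langle P_0,\Gamma-\Id\rangle>1/4)\le2^{-cw}$ whenever $\|P_0\|_F=1$. Using a $\frac12$-net of such $P_0$, we gain a factor $5^{r^2}2^{-cw}$.

Summing over $r$, the stems and the pivots gives $2^{O(g^2+g\omega D)-cw}$, which is at most $2^{-cw/2}$ if $c_3$ is small. So we may assume that $\|\Gamma_T-\Id\|_F^2\le1/4$ for all separated $T$ with $|T|\le g$, where $\Gamma_T$ is the matrix $\Gamma$ formed from $T$. For larger separated $T$, averaging over the $g$-element subsets gives $\|\Gamma_T-\Id\|_F^2\le|T|^2/g^2$. In both cases
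\[ \nul T\le\dim\ker\Gamma_T\le\|\Gamma_T-\Id\|_F^2. \]
As $\nul T$ is an integer, the pair is generic.
\end{proof}

We now add some fresh randomness. Replace each length $a$ in $Q_5$ by $a+z_a$, where the $z_a$ are independent and each is the difference of two independent uniform elements of $[1,\ell]$. By \eqref{cycle} and unimodality, this changes the law of the cycles by $O(w2^{-2w})$ in total variation. Candidates are still defined using the original lengths. Write $z(I)=\sum_{a\in I}z_a$, so that $|z(I)|\le R$. After the change, $x$ or $n-x$ is a subset sum if and only if
\[ \chi_\gamma:=1_A(v-z(I_\gamma))=\beta_\gamma+f_\gamma(z(I_\gamma)) \]
equals $1$ for some candidate $\gamma$ of $x$. Put $\Delta(T)=\E_z\prod_{\gamma\in T}f_\gamma(z(I_\gamma))$ and $d=\lfloor c_4y\rfloor$.

\begin{lemma}\label{corr}
If $x,x'$ are good and form a generic pair, then $\sum_T2^{|T|}|\Delta(T)|\le2^{-cD}$. The sum is over separated sets of their candidates with $1\le|T|\le d$.
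\end{lemma}

\begin{proof}
Let $\eta=d/g^2\le4c_4/(c_3^2\omega)$, and choose $c_4$ so that $\eta\le\min(1/4,c_2/(56\omega))$. Let $|T|=r$ and $\nul T=\nu$. Every $T'\subset T$ has $\nul T'\le\eta|T'|$. By Edmonds' theorem \cite{Edm}, a matroid on $T$ has two disjoint bases provided that $2(\rk T-\rk(T\setminus T'))\le|T'|$ for all $T'\subset T$. For the dual of the matroid of the vectors $1_{I_\gamma}$, this difference of ranks is $\nul T'$. So there are disjoint $T_1,T_2\subset T$ of size $\nu$ such that each $T\setminus T_i$ is linearly independent.

By Fourier inversion,
\[ \Delta(T)=\int_{[0,1]^T}\Phi(\theta)\prod_{\gamma\in T}\hat f_\gamma(\theta_\gamma)\,d\theta,\qquad\Phi(\theta)=\E_z\,e\Big(\sum_\gamma\theta_\gamma z(I_\gamma)\Big). \]
Here $\Phi\ge0$, since $z$ is the difference of two independent copies of one vector. The integral of $\Phi$ over the variables indexed by $T\setminus T_i$ is at most the probability that $z(I_\gamma)=0$ for all $\gamma\in T\setminus T_i$. By linear independence, this is at most $\ell^{\nu-r}$. Also $\int|\hat f_\gamma|^2\le3w^2\ell$. Applying Cauchy--Schwarz to the factors from $T_1$ and $T_2$, we get
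\[ |\Delta(T)|\le(3w^2)^\nu\prod_{\gamma\in T\setminus(T_1\cup T_2)}\ell^{-1}\|\hat f_\gamma\|_\infty. \]
By (ii) and (iii), the sum over all $T$ of size $r$ is at most
\[ \sum_{\nu\le\eta r}(12w^2M^2)^\nu\,(2^{1-c_2D})^{r-2\nu}\le2^{-c_2Dr/4}, \]
since $12w^2M^2\le2^{7\omega D}$. Now multiply by $2^r$ and sum over $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holes}]
Let $x,x'$ be as in Lemma \ref{corr}, and let $\cR$ be any set of their regular candidates. Put $\Pi(\cR)=\prod_{\cR}(1-\beta_\gamma)$ and $b=\sum_{\cR}\beta_\gamma\le2\kappa y$, so that $\Pi(\cR)\ge e^{-2b}$. Let $\chi$ be either $1$, or $\chi_{\gamma^*}$ for an irregular candidate $\gamma^*$. Put $\Delta_\chi(T)=\E_z\chi\prod_Tf_\gamma(z(I_\gamma))$.

Apply Bonferroni's inequalities to $\prod_{\cR}(1-\chi_\gamma)$, with the terms of degree $d-1$ as the error. Substitute $\chi_\gamma=\beta_\gamma+f_\gamma(z(I_\gamma))$, and apply the same inequalities to the $\beta_\gamma$. This gives
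\[ \E_z\,\chi\prod_{\cR}(1-\chi_\gamma)=\sum_{\substack{T\subset\cR\\|T|<d}}(-1)^{|T|}\Delta_\chi(T)\bigg(\Pi(\cR\setminus T)+O\Big(\frac{b^{d-1-|T|}}{(d-1-|T|)!}\Big)\bigg). \]
We have $\Pi(\cR\setminus T)\le2^{|T|}\Pi(\cR)$. Since $b^i/i!\le2^{-i}e^{2b}$, the error term is $O(2^{|T|}e^{-cy}\Pi(\cR))$ if $\kappa$ is small. So for $\chi=1$, Lemma \ref{corr} shows that the expectation is $(1+O(y^{-10}))\Pi(\cR)$. For $\chi=\chi_{\gamma^*}$ we have $\Delta_\chi(T)=\beta_{\gamma^*}\Delta(T)+\Delta(T\cup\{\gamma^*\})$, and $T\cup\{\gamma^*\}$ is separated. By (ii) and Lemma \ref{corr}, the sum of these expectations over all $\gamma^*$ is $O(y^{-10}\Pi(\cR))$.

For good $x$ let $\cR_x$ be the set of its regular candidates. Put $\zeta_x=\Pi(\cR_x)^{-1}\prod(1-\chi_\gamma)$, with the product over \emph{all} candidates of $x$. Then $0\le\zeta_x\le e^{2\kappa y}$. For a generic pair of good elements, the estimates above with $\cR=\cR_x$, $\cR_{x'}$ and $\cR_x\cup\cR_{x'}$ give
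\[ \E_z\zeta_x\ge1-O(y^{-10}),\qquad\E_z\zeta_{x'}\ge1-O(y^{-10}),\qquad\E_z\zeta_x\zeta_{x'}\le1+O(y^{-10}). \]
Hence $\E_z(\zeta_x-1)(\zeta_{x'}-1)\le O(y^{-10})$. Recall that $y\le w$ and $|K'|\ge2^w$. If $\kappa$ is small, Lemma \ref{rank} now gives
\[ \E\Big(\frac1{|K'|}\sum_{x\text{ good}}(\zeta_x-1)\Big)^2\ll y^{-10}+e^{4\kappa y}\big(2^{-cw}+|K'|^{-1}\big)\ll y^{-10}. \]
If the subset sums meet every $\{x,n-x\}$, then all the $\zeta_x$ vanish. In that case either the square on the left is at least $1/4$, or at least half the elements of $K'$ are not good. The proposition follows from Markov's inequality and Lemma \ref{good}.
\end{proof}

\section{The upper bound in Proposition \ref{model}}\label{upper}

We have $(1+\Sigma_k/k)^2\ll\sigma_J^2\le\Theta$ and $s\asymp1+\log|K|$. By \eqref{tilt}, it is enough to prove that
\begin{equation}\label{goal}
\tE\,2^{-\alpha S_J}\Theta F\ll J^{-3/2}s^{-\alpha}.
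\end{equation}

We begin by finding a zigzag. By Donsker's theorem for (Z1) and Chernoff's inequality for (Z2), a zigzag of large width occurs on a given interval with $\tP$-probability at least some constant $p_0>0$. Fix a power of two $\lambda$ with $(1-p_0)^{\lfloor\lambda/10\rfloor}\le2^{-20}$. Call a power of two $t\le s/2$ \emph{successful} if there is a zigzag of width $2t/\lambda$ inside $[t,2t]$. These events are independent, and for large $t$ each fails with probability at most $2^{-20}$. Let $\tau$ be the largest successful $t$, or $1$ if there is none. Put $m=\lfloor J/4\rfloor\ge2s$ and
\begin{gather*}
\Omega=\sqrt s+\max_{j\le s}|S_j|,\qquad y=\max\big(1,(2\tau/\lambda)^{5/2}\Omega^{-3}\big),\\
W=\min\Big(1,\min_{J-m\le j\le J}\sigma_j2^{S_J-S_j}\Big).
\end{gather*}
By \eqref{crude}, and Proposition \ref{holes} with $\omega=\Omega/D$,
\begin{align*}
F&\ll\Theta\min\big(W,\ Z_m2^{S_J},\ Z_\tau2^{S_J}/y+y^{-10}\big)\\
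&\le\Theta\min\big(W,\ Z^*2^{S_J}\big)+\Theta\min\big(W,\ y^{-10},\ Z_m2^{S_J}\big),
\end{align*}
where $Z^*=\min(Z_m,Z_\tau/y)$. (If there is no successful $t$, then $y=1$ and the proposition is not needed.)

The event $N(0,J]>J^2$ makes a negligible contribution to \eqref{goal}. Outside it, we may set $N_1,\dots,N_{2m}$ to zero in the $\sigma_j$ that occur in $\Theta$ and $W$. This changes $\sigma_j$ by at most $J^2\min(1,2^{2m-j})$, and so changes $\Theta$ and $W$ by bounded factors. Call the results $\Theta'$ and $W'$. They depend only on the blocks $(2m,J]$, while $Z_m$, $Z^*$ and $y$ depend only on $(0,m]$. Given all these blocks, $S_J$ takes each value with probability $O(J^{-1/2})$. We also have
\[ \sum_{i\in\mathbb Z}2^{-\alpha i}\min(a,b2^i)\ll a^{1-\alpha}b^\alpha,\qquad\min(W',y^{-10})^{1-\alpha}\le W'^{\,2/5}y^{-\alpha},\qquad\frac{Z_m}y\le Z^*, \]
the second because $1-1.1\alpha>2/5$. The left side of \eqref{goal} is therefore, up to the negligible term,
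\begin{equation}\label{split}
\ll J^{-1/2}\cdot\tE\big(\Theta'^{\,2}W'^{\,2/5}\big)\cdot\tE(Z^*)^\alpha.
\end{equation}

\begin{lemma}\label{top}
$\tE(\Theta'^{\,2}W'^{\,2/5})\ll J^{-1/2}$.
\end{lemma}

\begin{proof}
Under $\tP$, weighting by $N_j$ is the same as adding one cycle to block $j$. Adding a cycle multiplies $W'$ by at most $4$. Also $\Theta'^{\,2}$ is a polynomial of degree $4$ in the $N_j$, with non-negative coefficients of bounded sum. So it suffices to bound $\tE W'^{\,2/5}$.

Suppose that the reversed walk $S_J-S_{J-i}$, $0\le i\le m$, has minimum $-a$, and let $i_a$ be the first time it reaches $-a$. Then $W'^{\,2/5}\le2^{-2a/5}\sigma_{J-i_a}$. Now $i_a$ is a stopping time for the reversed walk, and $\sigma_{J-i_a}$ is an affine function of the counts not yet revealed, with non-negative coefficients of sum at most $3$. Weighting as before, and using \eqref{ballot},
\[ \tE(\sigma_{J-i_a};\ \text{minimum}=-a)\le3\,\tP(\text{minimum}\ge-a-1)\ll(a+1)J^{-1/2}. \]
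Multiply by $2^{-2a/5}$ and sum over $a\ge0$.
\end{proof}

\begin{lemma}\label{bottom}
$\tE(Z^*)^\alpha\ll J^{-1/2}s^{-\alpha}$.
\end{lemma}

\begin{proof}
Condition on the first $s$ blocks. Restarting the walk at time $s$ gives $Z_m\le\sigma_s2^{-S_s}Z'$, where $Z'$ is an independent copy of $Z_{m-s}$. Since $\sigma_s\ll\Omega$, $y\le\Omega^2$ and $Z_\tau\ge2^{-\Omega}$, we have $\log(2+\sigma_s2^{-S_s}y/Z_\tau)\ll\Omega$. By Lemma \ref{Zlem}, and as $1+3\alpha<3$,
\begin{equation}\label{restart}
\tE(Z^*)^\alpha\ll J^{-1/2}\,\tE\,\Omega(Z_\tau/y)^\alpha\ll J^{-1/2}s^{(1+3\alpha)/2}\sum_tt^{-5\alpha/2}\,\tE\big((\Omega/\sqrt s)^3Z_t^\alpha;\ \tau=t\big),
\end{equation}
where $t$ runs over the powers of two up to $s$.

Write $\Omega(i,i')=\max_{i\le j\le i'}|S_j-S_i|$. Then
\[ \Omega/\sqrt s\le\big(1+\Omega(0,t)/\sqrt t\,\big)\big(1+\Omega(t,s)/\sqrt s\,\big). \]
If $\tau=t$ then no larger power of two is successful. This latter event is independent of the first $t$ blocks and has probability $O((t/s)^{20})$. By Cauchy--Schwarz and Doob's inequality, the cube of the second factor has expectation $O((t/s)^{10})$ on it. For the first factor, use $\Omega(0,t)\le|S_1|+\sum_u\Omega(u,2u)$, with $u$ running over the powers of two less than $t$. Since $Z_t\le Z_u$, Lemma \ref{Zlem} gives
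\[ \tE\,Z_t^\alpha\,\Omega(u,2u)^3\le\tE Z_u^\alpha\cdot\tE\,\Omega(u,2u)^3\ll u. \]
By Minkowski's inequality $\tE\,Z_t^\alpha\,\Omega(0,t)^3\ll t$, and so $\tE\,Z_t^\alpha(1+\Omega(0,t)/\sqrt t)^3\ll t^{-1/2}$.

The last expectation in \eqref{restart} is therefore $O(t^{-1/2}(t/s)^{10})$. The sum over $t$ is $O(s^{-(1+5\alpha)/2})$, and the lemma follows.
\end{proof}

Inserting Lemmas \ref{top} and \ref{bottom} into \eqref{split} gives \eqref{goal}. This completes the proof of Proposition \ref{model}, and hence of Theorems \ref{main} and \ref{interval}.

\end{document}
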